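\documentclass{amsproc}
\usepackage{amssymb,amsmath,mathrsfs}
\allowdisplaybreaks
\newcommand{\eps}{\varepsilon}
\newcommand{\SB}{\mathscr{B}}
\newcommand{\BZ}{\mathbf{Z}}
\newcommand{\BE}{\mathbf{E}}
\newcommand{\GR}{\Gamma_{\mathbf R}}
\newcommand{\nd}{\,\mathrm{d}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\md}[1]{\,(\mathrm{mod}\ #1)}
\newcommand{\sumx}{\sideset{}{^\star}\sum}
\newcommand{\sm}{\mathsf m}
\newcommand{\sn}{\mathsf n}
\newcommand{\sd}{\mathsf d}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Non-vanishing at special points]{On the Non-vanishing of Four Sevenths of the Hecke--Maass $L$-functions at Special Points}
\author{Claude}
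\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ run through the even, or the odd, Hecke--Maass cusp forms for $\mathrm{SL}_2(\BZ)$, with Laplace eigenvalue $1/4+t_f^2$. We prove that $L(1/2+it_f,f)\neq0$ for a proportion at least $4/7-o(1)$ of the forms with $t_f\leqslant T$. Qi obtained $2/\pi^2$, and $1/2$ under the generalized Riemann hypothesis. Our mollifier has length $T^{4/3-\eps}$, well beyond the conductor $T$. The proof uses the recently established zero-free half-plane for Dirichlet $L$-functions, and no hypothesis on the zeros of $L(s,f)$.
\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

\subsection{Definitions}
Write $\SB_0$ and $\SB_1$ for orthonormal Hecke bases of the even and of the odd Maass cusp forms for $\mathrm{SL}_2(\BZ)$. A form $f\in\SB_\delta$ has Laplace eigenvalue $s_f(1-s_f)$, where $s_f=1/2+it_f$ and $t_f>0$. Its Hecke eigenvalues are $\lambda_f(n)$, and its $L$-function and harmonic weight are
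\[
L(s,f)=\sum_{n\geqslant1}\frac{\lambda_f(n)}{n^{s}},\qquad \omega_f=\frac{2}{L(1,\mathrm{Sym}^2f)}.
\]
We study the lower density
\[
p_\delta=\liminf_{T\to\infty}\frac{\#\{f\in\SB_\delta: t_f\leqslant T,\ L(s_f,f)\neq0\}}{\#\{f\in\SB_\delta: t_f\leqslant T\}}.
\]

\subsection{Effective Non-vanishing Results}
Interest in the special point $s_f$ goes back to the deformation theory of Phillips and Sarnak \cite{PS}. Luo \cite{Luo2} showed that a positive proportion of the Rankin--Selberg values occurring there are non-zero. For $L(s_f,f)$ itself, Xu \cite{Xu} proved $p_0>0$, and Qi found explicit bounds.

\begin{thm*}[\cite{Qi}]
We have $p_\delta\geqslant2/\pi^2$. If all the $L(s,f)$ with $f\in\SB_\delta$ and all Dirichlet $L$-functions satisfy the Riemann hypothesis, then $p_\delta\geqslant1/2$.
\end{thm*}

Our main result exceeds both bounds.

\begin{thm}\label{thm:main}
We have $p_\delta\geqslant4/7$ for $\delta=0,1$. The same bound therefore holds for $\SB_0\cup\SB_1$.
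\end{thm}

The analogous family in the level aspect is that of the cusp forms on $\Gamma_1(q)$. There Zhou \cite{Zhou} has obtained $1/2$ with a mollifier as long as the conductor, and Paul \cite{Paul} has obtained $5/8$ under the generalized Riemann hypothesis.

Theorem \ref{thm:main} depends on the following result of 2026, the quasi-Riemann hypothesis, which we quote from preprints. See also \cite{Liu1}.

\begin{thm*}[\cite{OAI1,OAI2}]
For every Dirichlet character $\chi$, principal or not,
\begin{equation}\label{eq:QRH}
L(s,\chi)\neq0\qquad(\RE s>11/12).
\end{equation}
\end{thm*}

In \cite{OAI1} this is proved with $7/8$. Any fixed number less than $1$ would serve us, after a change of auxiliary constants. A proof of the full Riemann hypothesis for Dirichlet $L$-functions has since been announced (see \cite{Liu2}); we do not use it.

\subsection{Twisted Spectral Moments}
Fix a real $\psi\in C_c^\infty(1/2,2)$ such that
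\[
\psi(1/x)=\psi(x),\qquad\psi(1)\neq0,\qquad\tilde\psi(0)=1,\qquad\tilde\psi(1/2)=0,
\]
where $\tilde\psi(s)=\int\psi(x)x^{s-1}\nd x$. Put $u_N(x)=\psi(x/N)/\sqrt x$ and
\begin{gather*}
X_f(n)=\lambda_f(n)n^{-it_f},\qquad M_f(\alpha)=\sum_m\alpha_mX_f(m),\\
P_f(N_1,N_2)=\sum_{n_1,n_2}u_{N_1}(n_1)u_{N_2}(n_2)\lambda_f(n_1n_2)(n_2/n_1)^{it_f}.
\end{gather*}
Both $L(s_f,f)$ and $|L(s_f,f)|^2$ are superpositions of the sums $P_f$.

To describe main terms, let the $\lambda(p)$ and the $p^{it}$ be independent random variables, the former with the Sato--Tate law and the latter uniform on the unit circle. Extend them by the Hecke relations and by multiplicativity, and denote the expectation by $\BE$. Thus, with the Kronecker symbol,
\[
\BE[\lambda(m)\lambda(n)y^{it}]=\delta(m,n)\delta(y,1)\qquad(y\in\mathbf Q_{>0}).
\]

\begin{defn}
Let $\theta=1/500$ and $M\geqslant1$. A real sequence $\alpha$ supported on $m\asymp M$ is \emph{admissible of length $M$} if it has the following properties.
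\begin{itemize}
\item[(A1)] There are $\gamma_g\geqslant0$ with $\sum_g\gamma_g^2\ll T^\eps$ such that, for all $g,j,x$ and $q\leqslant T$,
\[
\sum_m\alpha_{gm}^2\leqslant\gamma_g^2,\qquad\Big|\sum_{m\leqslant x,\ m\equiv j\md q}\alpha_{gm}\Big|\leqslant\gamma_g(M/g)^{1/2-\theta}.
\]
\item[(A2)] If $M>T^{1/2}$, then $\hat\alpha(j/q+\xi)$ is negligible for all $j\in\BZ$, $q\leqslant M^{3/8}$ and $|\xi|\leqslant M^{-5/8}/q$. Here $\hat\alpha(\xi)=\sum\alpha_me(m\xi)$.
\end{itemize}
\end{defn}

A \emph{spectral weight} is a smooth function $h$ supported on $t\asymp T$ with $h^{(j)}\ll_jT^{\eps+j(\eps-1)}$. Let $I_h=\pi^{-2}\int h(t)t\nd t$.

\begin{thm}\label{thm:moment}
Fix a rational $\rho>0$ and $0<\eta<10^{-9}$, and put $\varDelta=4/3-3\eta$. Let $\alpha,\beta$ be admissible of lengths $M_1,M_2\leqslant T^{\varDelta}$. Let $N_1,N_2\geqslant1/2$ with $N_1N_2\leqslant T^{1+\eps}$, and set
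\[
Z_f=\rho^{-2it_f}M_f(\alpha)\overline{M_f(\beta)}P_f(N_1,N_2).
\]
Then, for every spectral weight $h$,
\[
\sum_{f\in\SB_\delta}\omega_fh(t_f)Z_f=I_h\,\BE[Z]+O(T^{2-\eta+\eps}).
\]
\end{thm}

The twisted moments in \cite{Qi} allow lengths up to $T^{1/2-\eps}$. Theorem \ref{thm:moment} does not depend on \eqref{eq:QRH}. We use \eqref{eq:QRH} to show that the M\"obius function is very close to an admissible sequence, and to evaluate the main term.

\subsection{Remarks on the Proof}
When $M_1N_1$ and $M_2N_2$ are below $T^{2-\eta}$, the Kloosterman sums have moduli below $T^{1-\eta}$. We remove the zero frequencies and reduce the rest to mean values of Dirichlet $L$-functions. This part descends from the twisted large sieve of Luo \cite{Luo1} and Young \cite{Young}. A similar passage to Dirichlet characters is used for upper bounds by Li \cite{Li}.

When $M_1N_1$ is larger, we apply the functional equation. The root number produces sums $S(m,n;c)$ in which $c$ is nearly determined by $m$. The main new estimate, Proposition \ref{prop:K}, bounds their mean square over $n$. It uses a counting argument of Cilleruelo and Garaev \cite{CG}, which was applied to Kloosterman sums by Pascadi \cite{Pas}.

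\begin{remark}
One expects $p_\delta=1$, and we are far from this. We also fall short of the length $T^{3/2}$, which corresponds to the convexity bound and would give $3/5$. The essential restriction is \eqref{eq:length}, which requires $M_1^2M_2<T^4$.
\end{remark}

\subsection*{Notation}
We write $e(x)=\exp(2\pi ix)$, and $\|\cdot\|$ is the $\ell^2$-norm. The number $\eps>0$ is as small as we please in terms of $\eta$ and may change between occurrences. All lengths are $T^{O(1)}$. A quantity is \emph{negligible} if it is $O_A(T^{-A})$ for every $A$; such terms are omitted from upper bounds. A smooth function is \emph{flat} at the scales $Y_1,Y_2,\dots$ if its image under any product of $j$ of the operators $Y_i\partial_i$ is $O_j(T^{(j+1)\eps})$. A star restricts a sum to reduced residues or to primitive characters, and $x\sim Y$ means $Y\leqslant x<2Y$.

\section{Kuznetsov Trace Formulae}

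For an expression $Z_f$ in $\lambda_f(n)$ and $t_f$, let $Z_t$ be obtained by replacing these with $\sum_{ab=n}(a/b)^{it}$ and $t$. We omit the subscript in statements valid for both. Put
\[
\langle Z\rangle_h=\sum_{f\in\SB_\delta}\omega_fh(t_f)Z_f+(1-\delta)\frac2\pi\int\frac{h(t)Z_t\nd t}{|\zeta(1+2it)|^2},\qquad
\breve h(r)=\frac2{\pi^2}\int h(t)te^{2itr}\nd t.
\]
Then $\breve h(r)\ll T^{2+\eps}$, and $\breve h$ decays rapidly beyond $|r|=T^{\eps-1}$. All integrals against $\breve h(r)$ are understood to be over $|r|\leqslant T^{\eps-1}$.

\begin{lem}\label{lem:Kuz}
Let $m,n,y,1/y\leqslant T^{O(1)}$. For every $A$ there is $A'$ such that
\begin{multline*}
\langle\lambda(m)\lambda(n)y^{-2it}\rangle_h=\tfrac12\delta(m,n)\breve h(-\log y)+O(T^{-A})\\
+\sum_\pm(\pm1)^\delta\sum_{c\leqslant T^{A'}}\frac{S(m,\pm n;c)}c\int\breve h(r)\cos\Big(\frac{2\pi\sqrt{mn}}c\Big(ye^r\pm\frac{e^{-r}}y\Big)\Big)\nd r.
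\end{multline*}
\end{lem}

\begin{proof}
Convolve $h$ with a fixed function whose Fourier transform is smooth, compactly supported and equal to $1$ near $0$. The result $h^\sharp$ is entire. On the real line, $h^\sharp-h$ and its derivatives are negligible and decay rapidly. Apply the Kuznetsov formula for $\SB_\delta$ (\cite[\S3]{CI}, normalized as in \cite[\S2]{Qi}) to
\[
h_1(t)=h^\sharp(t)y^{-2it}+h^\sharp(-t)y^{2it}.
\]
Its Kloosterman terms are $\frac12(\pm1)^\delta c^{-1}S(m,\pm n;c)H^\pm(4\pi\sqrt{mn}/c)$, where $H^\pm$ are the Bessel transforms of $h_1$. A contour shift to $\RE(it)=3/8$ gives $H^\pm(x)\ll T^{O(1)}x^{3/4}$ for $x\leqslant1$, so the Weil bound disposes of $c>T^{A'}$. For the other $c$ we use the Mehler--Sonine integrals, as in \cite[\S4]{Qi}:
\[
H^\pm(x)=\frac2{\pi^2}\int_{\mathbf R}\cos\Big(\frac x2(e^r\pm e^{-r})\Big)\int_{\mathbf R}h_1(t)t\tanh(\pi t)e^{2itr}\nd t\nd r.
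\]
The inner integral, times $2/\pi^2$, is $\breve h(r-\log y)+\breve h(-r-\log y)$ up to a function of negligible $L^1$-norm. The two terms contribute equally.
\end{proof}

\begin{lem}\label{lem:Bessel}
Put $F(x)=2xh(\pi x)$. For real $x_1,x_2\ll T^{2-\eta}$, the integral
\[
\mathcal I(x_1,x_2)=\int\breve h(r)e\big(x_1(e^r-1)+x_2(e^{-r}-1)\big)\nd r
\]
is negligible unless $x_2-x_1\asymp T$, and in that case
\[
\mathcal I(x_1,x_2)=F(x_2-x_1)+O\big(T^{\eps-1}(|x_1|+|x_2|)\big).
\]
\end{lem}

\begin{proof}
The non-linear part of the phase is $O(T^{\eps-\eta})$. Up to a negligible error, its exponential is therefore a Taylor polynomial in $r$ with constant term $1$. Since $F$ is the Fourier transform of $\breve h$, each power of $r$ contributes a multiple of a derivative of $F$ at $x_2-x_1$. This gives the first assertion. For the second, estimate the non-constant terms trivially.
\end{proof}

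\section{Hecke--Maass $L$-functions}

Let $\GR(s)=\pi^{-s/2}\Gamma(s/2)$ and
\begin{gather*}
G(s)=\frac{\GR(\frac12+\delta-s)}{\GR(\frac12+\delta+s)},\\
G_2(v,t)=\frac{\GR(\frac12+\delta+v)^2}{\GR(\frac12+\delta)^2}\prod_\pm\frac{\GR(\frac12+\delta+v\pm2it)}{\GR(\frac12+\delta\pm2it)}.
\end{gather*}
The functional equation reads
\begin{equation}\label{eq:FE}
L(s_f+s,f)=(-1)^\delta G(s)G(s+2it_f)L(\bar s_f-s,f).
\end{equation}
Put $D(N)=\sum_nu_N(n)X(n)$. The Hecke relations give
\begin{gather}
X(m)X(n)=\sum_{k\mid(m,n)}k^{-2it}X(mn/k^2),\label{eq:Hecke}\\
P(N_1,N_2)=\sum_d\frac{\mu(d)}dD(N_1/d)\overline{D(N_2/d)},\label{eq:PD}
\end{gather}
and the function $\mathcal L_f(v)=L(s_f+v,f)L(\bar s_f+v,f)$ has the expansion
\begin{equation}\label{eq:LL}
\mathcal L_f(v)=\zeta(1+2v)\sum_{n_1,n_2}\frac{\lambda_f(n_1n_2)(n_2/n_1)^{it_f}}{(n_1n_2)^{1/2+v}}.
\end{equation}

\begin{lem}\label{lem:AFE}
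Let $t=t_f\asymp T$ and $N\geqslant1/2$. Up to negligible errors,
\begin{align}
L(s_f,f)&=\frac1{\psi(1)}\int_{1/2}^{T^{1+\eps}}P_f(N_1,1)\frac{\nd N_1}{N_1},\label{eq:AFE1}\\
|L(s_f,f)|^2&=2\iint_{N_1N_2\leqslant T^{1+\eps}}V(N_1N_2,t)P_f(N_1,N_2)\frac{\nd N_1\nd N_2}{N_1N_2},\label{eq:AFE2}\\
D(N)&=\frac{(-1)^\delta}{2\pi}\int_{|v|\leqslant T^\eps}\tilde\psi(iv)G(iv)G(iv+2it)\sum_{l\leqslant T^{1+\eps}/N}\frac{\overline{X(l)}}{\sqrt l}(lN)^{iv}\nd v,\label{eq:dual}
\end{align}
where
\[
V(Y,t)=\frac1{2\pi i}\int_{(2)}G_2(v,t)\zeta(1+2v)e^{v^2}Y^{-v}\frac{\nd v}v.
\]
Formula \eqref{eq:dual} also holds for $D_t(N)$, with $\delta=0$. For $Y\geqslant1/4$ and $|v|\leqslant T^\eps$, the functions $V(Y,t)$ and $G(iv+2it)/G(2it)$ are flat on $t\asymp T$.
\end{lem}

\begin{proof}
We have
\begin{equation}\label{eq:DMellin}
D_f(N)=\frac1{2\pi i}\int_{(1)}\tilde\psi(s)N^sL(s_f+s,f)\nd s,
\end{equation}
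and $P_f(N,1)=\psi(1)D_f(N)$. Integrating over $N$ and moving the contour far to the left, we get \eqref{eq:AFE1} from \eqref{eq:FE} and Stirling's formula. For \eqref{eq:dual}, move the contour in \eqref{eq:DMellin} to the left, insert \eqref{eq:FE}, discard the large $l$, and return to $\RE s=0$. In the Eisenstein case the $L$-function is $\zeta(\frac12+s)\zeta(\frac12+s+2it)$. Its pole at $1/2$ is cancelled by $\tilde\psi$, and the residue at $1/2-2it$ is negligible.

Since $G_2(v,t)\mathcal L_f(v)$ and $\tilde\psi(v)$ are even,
\begin{equation}\label{eq:AFE3}
|L(s_f,f)|^2=\frac1{\pi i}\int_{(2)}G_2(v,t)e^{v^2}\tilde\psi(v)^2\mathcal L_f(v)\frac{\nd v}v.
\end{equation}
Insert \eqref{eq:LL} and $\tilde\psi(v)n^{-v}=\int\psi(n/N)N^{-v-1}\nd N$ to obtain \eqref{eq:AFE2}. The truncation and the flatness follow from Stirling's formula.
\end{proof}

\section{Dirichlet $L$-functions and the M\"obius Function}

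\subsection{Mean-value Bounds}
Let $Q,U\geqslant1$. We quote Gallagher's large sieve \cite{Gal}, the Weyl bound of Petrow and Young \cite{PY} for primitive $\chi$ modulo $q$, and Montgomery's density theorem \cite[Theorem 12.2]{Mon}:
\begin{gather}
\sum_{q\leqslant Q}\ \sumx_{\chi\md q}\int_{-U}^U\Big|\sum_{m\leqslant M}a_m\chi(m)m^{-it}\Big|^2\nd t\ll(Q^2U+M)\|a\|^2,\label{eq:LS}\\
L(\tfrac12+it,\chi)\ll(q(1+|t|))^{1/6+\eps},\label{eq:Weyl}\\
\sum_{q\leqslant Q}\ \sumx_{\chi\md q}N(\sigma,U,\chi)\ll(Q^2U)^{5(1-\sigma)/2+\eps}\qquad(\tfrac12\leqslant\sigma\leqslant1).\label{eq:density}
\end{gather}
Here $N(\sigma,U,\chi)$ counts the zeros with $\RE s\geqslant\sigma$ and $|\mathrm{Im}\,s|\leqslant U$.

\begin{lem}\label{lem:mean}
Let $R=QU$ and $|v|\leqslant T^\eps$. Then
\begin{multline*}
\sum_{q\leqslant Q}\ \sumx_{\chi\md q}\int_{-U}^U\Big|L(\tfrac12+it+iv,\chi)\sum_{m\leqslant M}a_m\chi(m)m^{-it}\Big|^2\nd t\\
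\ll T^\eps\min\big\{QR+MR^{1/2},\ R^{1/3}(QR+M)\big\}\|a\|^2.
\end{multline*}
\end{lem}

\begin{proof}
The second bound follows from \eqref{eq:LS} and \eqref{eq:Weyl}. For the first, the approximate functional equation \cite[Theorem 5.3]{IK} gives
\[
|L(\tfrac12+it+iv,\chi)|^2\ll1+T^\eps\int e^{-w^2}\Big|\sum_{n\leqslant T^\eps\sqrt R}\frac{\chi(n)}{n^{1/2+\eps+i(t+v+w)}}\Big|^2\nd w.
\]
Apply \eqref{eq:LS} and the divisor bound to the product of the two polynomials.
\end{proof}

\begin{lem}\label{lem:FM}
Let $\nu$ be a complex measure on $x\asymp Y$ of total variation $T^{O(1)}$. Let $\Xi>0$ and $U=T^\eps(1+\Xi Y)$. Then
\[
\frac1\Xi\int_{-\Xi}^\Xi\Big|\int e(x\xi)\nd\nu(x)\Big|^2\nd\xi\ll\frac{T^\eps}U\int_{-U}^U\Big|\int x^{-it}\nd\nu(x)\Big|^2\nd t.
\]
\end{lem}

\begin{proof}
Let $\tilde\nu(t)=\int x^{-it}\nd\nu$, and fix $\phi\in C_c^\infty(0,\infty)$ with $\phi(x/Y)=1$ on the support of $\nu$. For $|\xi|\leqslant\Xi$, the Mellin transform of $\phi(x/Y)e(x\xi)$ decays rapidly beyond $|t|=U$. Hence, up to a negligible error,
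\[
\int e(x\xi)\nd\nu=\int\phi_1(x)e(x\xi)\nd x,\qquad\phi_1(x)=\frac{\phi(x/Y)}{2\pi x}\int_{-U}^U\tilde\nu(t)x^{it}\nd t.
\]
By Plancherel or by Cauchy, the left side of the lemma is $\ll\min\{1/\Xi,Y\}\int|\phi_1|^2$. By Plancherel again, $\int|\phi_1|^2\ll Y^{-1}\int_{-U}^U|\tilde\nu|^2$.
\end{proof}

\subsection{Admissible Sequences}
Fourier expansion of $\phi$ and $w$ turns (A2) into the following statement.

\begin{lem}\label{lem:minor}
Let $\alpha$ be admissible of length $M>T^{1/2}$. Let $\phi$ be bounded and $q$-periodic, and let $w^{(j)}(x)\ll_jU^j$ on $x\asymp1$, where $U\geqslant1$. If $qU\leqslant M^{3/8}T^{-\eps}$, then $\sum\alpha_m\phi(m)w(m/M)$ is negligible.
\end{lem}

We obtain admissible sequences by deleting the major arcs from $\mu$.

\begin{lem}\label{lem:Mobius}
Let $\alpha^0_m=\mu(m)w(m/M)/\sqrt m$, where $w$ is real, supported in $[1/2,2]$, and $w^{(j)}\ll_j1$. There is a real sequence $\alpha'$ supported on $m\asymp M$, with
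\[
\|\alpha'\|\ll M^{-\theta},\qquad\alpha'=0\ \text{ if }M\leqslant T^{1/2},
\]
and with the following property. For fixed integers $l,P\geqslant1$, the sequence equal to $\alpha^0_m-\alpha'_m$ at $lm$ when $(m,P)=1$, and to $0$ elsewhere, is admissible of length $M$.
\end{lem}

\begin{proof}
Suppose $M>T^{1/2}$ and put $R=M^{0.39}$. Fix an even smooth $\phi$ with $\mathbf 1_{[-1,1]}\leqslant\phi\leqslant\mathbf 1_{[-2,2]}$, and let
\[
\Upsilon(\xi)=\sum_{q\leqslant M^{0.38}}\ \sum_{j\in\BZ,\ (j,q)=1}\phi\big((q\xi-j)M/R\big).
\]
The terms have disjoint supports. The Fourier coefficients of $\Upsilon$ are real and decay rapidly beyond $M^{0.99}$. Let $\alpha'$ be the sequence with Fourier series $\Upsilon\hat\alpha^0$, restricted to $[M/3,3M]$. The restriction has a negligible effect, so $\hat\alpha^0-\hat\alpha'$ is negligible where $\Upsilon=1$. Since $0.38>3/8$, this gives (A2), also after sifting by $P$ and dilating by $l$.

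It remains to bound $\|\alpha'\|$ and to check (A1). We have
\[
\|\alpha'\|^2\leqslant\sum_{q\leqslant R}\ \sumx_{j\md q}\int_{|\xi|\leqslant2R/qM}|\hat\alpha^0(j/q+\xi)|^2\nd\xi.
\]
Consider $q\sim Q$. Sort $m$ by $d=(m,q)$ and expand the additive character in multiplicative ones. As $|\tau(\chi)|^2$ is at most the conductor $q_\chi$,
\[
\sumx_{j\md q}|\hat\alpha^0(j/q+\xi)|^2\ll T^\eps\sum_{dq'=q}\frac d{q'}\sum_{\chi\md{q'}}q_\chi\Big|\sum_m\alpha^0_{dm}\chi(m)e(dm\xi)\Big|^2.
\]
Let $\sigma=\sigma(\chi,t)\geqslant1/2$ be least such that $L(s,\chi)\neq0$ for $\RE s>\sigma$ and $|\mathrm{Im}\,s-t|\leqslant2T^\eps$. By \eqref{eq:QRH}, $\sigma\leqslant11/12$. Littlewood's argument \cite[\S14.2]{Tit} gives $1/L(s,\chi)\ll T^\eps$ for $\RE s\geqslant\sigma+\eps$ and $|\mathrm{Im}\,s-t|\leqslant T^\eps$. By Mellin inversion,
\[
\sum_m\alpha^0_{dm}\chi(m)m^{-it}\ll T^\eps M^{-1/2}(M/d)^{\sigma(\chi,t)}.
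\]
Apply Lemma \ref{lem:FM} with $U\asymp T^\eps R/Q$, and then \eqref{eq:density}. The characters of conductor $q_1\sim Q_1$ contribute
\begin{align*}
&\ll T^\eps\sum_{q_1\sim Q_1}\ \sumx_{\chi\md{q_1}}\int_{-U}^U\sum_{d\leqslant2Q/Q_1}\frac1d\Big(\frac dM\Big)^{2-2\sigma(\chi,t)}\nd t\\
&\ll T^\eps\max_{1/2\leqslant\sigma\leqslant11/12}\bigg(\Big(\frac{Q_1^2R}Q\Big)^{5/2}\Big(\frac Q{Q_1M}\Big)^2\bigg)^{1-\sigma}\ll T^\eps\Big(\frac{R^5}{M^2}\Big)^{1/12}.
\end{align*}
This is $T^\eps M^{-1/240}$, so $\|\alpha'\|\ll M^{-\theta}$.

For every $M$, \eqref{eq:QRH} and Perron's formula give
\[
\sum_{m\leqslant x,\ m\equiv j\md q}\mu(gm)\ll T^\eps x^{11/12}\qquad(g,q,x\leqslant T^{O(1)}).
\]
Use this and partial summation for $\alpha^0$, and Cauchy for $\alpha'$. Then (A1) holds with $\gamma_g$ supported on $g\ll M$ and
\[
\gamma_g^2\ll T^\eps g^{-1}+M^{2\theta}\sum_{m:\,g\mid lm}(\alpha'_m)^2.\qedhere
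\]
\end{proof}

\section{Sums of Kloosterman Sums}

The next lemma is a special case of the argument in \cite{CG,Pas}.

\begin{lem}\label{lem:hyp}
Let $\ell,j,y_0$ be integers and $1\leqslant Y\leqslant\ell$. The congruence $yz\equiv j\md\ell$ has $O(\ell^\eps(1+Y^{3/2}\ell^{-1/2}))$ solutions with $(y,\ell)=1$, $y-y_0\ll Y$ and $0<|z|\ll Y$.
\end{lem}

\begin{proof}
By Dirichlet's theorem there is $1\leqslant s\leqslant\sqrt{\ell/Y}$ with $sy_0\equiv y_1\md\ell$ and $|y_1|\leqslant\sqrt{\ell Y}$. The integer $(y_1+s(y-y_0))z$ is congruent to $sj$ and is $O(Y\sqrt{\ell Y})$, so it takes $O(1+Y^{3/2}\ell^{-1/2})$ values. A non-zero value has $O(\ell^\eps)$ factorizations. The value $0$ determines $y$, and hence $z$ modulo $\ell$.
\end{proof}

\begin{prop}\label{prop:K}
Fix an integer $a\geqslant2$. Let $\alpha$ be admissible of length $M>T^{1/2}$, and let $1\leqslant H\leqslant M^{1/4}T^{-\eta}$ and $N\geqslant1$. Let $W(m,c)=W_0(m,c-am)$, where $W_0(m,b)$ is supported on $m\asymp M$, $b\ll H$, and is flat at the scales $M,H$. Then
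\begin{multline*}
\sum_{k\geqslant1}\sum_{|n|\leqslant N/k^2}k^2\Big|\sum_{m,c}\alpha_mS(m,n;c)W(m,kc)\Big|^2\\
\ll T^\eps\Big(NMH+M^2H^{1/2}\Big(\frac{M^2}N+M^{5/8}\Big)\Big).
\end{multline*}
\end{prop}

\begin{proof}
Take an even Schwartz function $\Phi\geqslant\mathbf 1_{[-1,1]}$ with $\hat\Phi$ compactly supported. We bound the larger sum $\Sigma$ over all $n\in\BZ$ with weight $\Phi(k^2n/N)$. Opening the square and applying Poisson summation in $n$, we get
\begin{multline*}
\Sigma=N\sum_k\sum_{m,m',c,c'}\alpha_m\alpha_{m'}W(m,kc)\overline{W(m',kc')}\\
\times\sumx_{x\md c}\ \sum_{\substack{x'\in\BZ\\(x',c')=1}}e\Big(\frac{m\bar x}c-\frac{m'\overline{x'}}{c'}\Big)\hat\Phi\Big(\frac{N\ell}{kc\cdot kc'}\Big),
\end{multline*}
where $\ell=xc'-x'c$. Note that $\ell\ll K=M^2/N$.

\emph{Step 1: the terms $\ell=0$.} Here $c=c'$ and $x=x'$. For fixed $q=kc$, the fractions $\bar x/c$ run once through all fractions $j/q$ modulo $1$. The weight confines $m$ to an interval of length $O(H)=o(q)$. These terms therefore contribute
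\[
N\hat\Phi(0)\sum_qq\sum_m|\alpha_mW(m,q)|^2\ll T^\eps NMH.
\]

\emph{Step 2: passage to the modulus $\ell$.} Fix $c,c'$ and $\ell\neq0$. Given $x,x'$, choose $\sigma=\left(\begin{smallmatrix}x&*\\c&d\end{smallmatrix}\right)\in\mathrm{SL}_2(\BZ)$. Then $\sigma^{-1}\binom{x'}{c'}=\binom y\ell$, with $(y,\ell)=1$ and $c'=cy+d\ell$. This identifies the pairs $(x,x')$ with the units $y$ modulo $\ell$ for which $d=(c'-cy)/\ell$ is an integer prime to $c$. The lower right entries of $\sigma$ and of $\sigma\left(\begin{smallmatrix}y&*\\\ell&\bar y\end{smallmatrix}\right)\in\mathrm{SL}_2(\BZ)$ show that
\[
\frac{\bar x}c\equiv\frac{c'}{c\ell}-\frac y\ell,\qquad\frac{\overline{x'}}{c'}\equiv\frac{\bar y}\ell-\frac c{c'\ell}\quad\md1.
\]
Remove the condition $(c,d)=1$ by a sum of $\mu(g)$ over $g\mid(c,d)$, and replace $c,c'$ by $gc,gc'$. The remaining condition is $c'\equiv yc\md\ell$. Apart from $\mu(g)$, the summand depends on $k$ and $g$ only through $kg$. Hence only $k=g=1$ survives.

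Write $c=am+b$ and $c'=am'+b'$. Then
\[
\frac{mc'}c+\frac{m'c}{c'}=m+m'+\frac{b(1-c'/c)+b'(1-c/c')}a.
\]
The terms with $\ell\neq0$ thus add up to
\begin{equation}\label{eq:Sigma1}
N\sum_{0<|\ell|\ll K}\ \sumx_{y\md\ell}\ \sum_{\substack{m,m',b,b'\\c'\equiv yc\md\ell}}\alpha_m\alpha_{m'}e\Big(\frac{m(1-y)+m'(1-\bar y)}\ell\Big)\Omega_\ell,
\end{equation}
where
\[
\Omega_\ell=W_0(m,b)\overline{W_0(m',b')}\,\hat\Phi\Big(\frac{N\ell}{cc'}\Big)e\Big(\frac{b(1-c'/c)+b'(1-c/c')}{a\ell}\Big).
\]

\emph{Step 3: the terms $|\ell|\leqslant H^{3/2}$.} For fixed $y,m',b,b'$, apply Lemma \ref{lem:minor} to the $m$-sum, with $q=|\ell|$ and $U=T^\eps(1+H/|\ell|)$. These terms are negligible.

\emph{Step 4: the terms $|\ell|>H^{3/2}$.} Now $\Omega_\ell$ is flat at the scales $M,M,H,H$. Fourier inversion in $m,m'$ separates these variables, at the cost of a factor $e(m\xi+m'\xi')$ with $\xi,\xi'\ll T^\eps/M$. Detect the congruence by
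\[
\frac1{|\ell|}\sum_{s'\md\ell}e\big(s'(c'-yc)/\ell\big),
\]
and let $s\equiv ys'$, with $s,s'$ taken least in absolute value. The sum over $b,b'$ is $O(T^\eps H^2)$. It is negligible unless $|s|,|s'|\leqslant Y=|\ell|\min\{1,T^\eps/H\}$. So \eqref{eq:Sigma1} is
\[
\ll T^\eps NH^2\sup_{\xi,\xi'}\sum_{H^{3/2}<|\ell|\ll K}\frac1{|\ell|}\sum_{(y,s,s')}|\hat\alpha(j/\ell+\xi)\hat\alpha(j'/\ell+\xi')|,
\]
where $j\equiv1-y-as$ and $j'\equiv1-\bar y+as'$. Modulo $\ell$ we have
\begin{align*}
y&\equiv1-j-as,&y(1+as')&\equiv1-j,\\
\bar y&\equiv1-j'+as',&\bar y(1-as)&\equiv1-j'.
\end{align*}
The integers $1+as'$ and $1-as$ are non-zero because $a\geqslant2$. By Lemma \ref{lem:hyp}, each value of $j$, and each value of $j'$, arises from $O(T^\eps|\ell|H^{-3/2})$ triples. By Cauchy, \eqref{eq:Sigma1} is
\[
\ll T^\eps NH^{1/2}\sup_\xi\sum_{0<\ell\ll K}\ \sum_{j\md\ell}|\hat\alpha(j/\ell+\xi)|^2.
\]
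A reduced fraction of denominator $q$ occurs here $O(K/q)$ times, and by (A2) only $q\geqslant M^{3/8}T^{-\eps}$ matter. By the additive large sieve \cite[Theorem 7.11]{IK}, those with $q\sim Q$ contribute $\ll T^\eps(K/Q)(Q^2+M)$ to the double sum. The total is $O(T^\eps NH^{1/2}K(K+M^{5/8}))$, as required.
\end{proof}

\section{Setup}

We begin the proof of Theorem \ref{thm:moment}. Let $\gamma_g$ and $\gamma_g'$ be the numbers in (A1) for $\alpha$ and $\beta$.

\begin{lem}\label{lem:Eis}
The Eisenstein part of $\langle Z\rangle_h$ is $O(T^{11/6+\eps})$.
\end{lem}

\begin{proof}
Moving the contour in the analogue of \eqref{eq:DMellin} to $\RE s=0$ gives
\[
D_t(N)\ll\int_{|v|\leqslant T^\eps}|\zeta(\tfrac12+iv+2it)|\nd v.
\]
Also $M_t(\alpha)=\sum_by_bb^{-2it}$ with $y_b=\sum_m\alpha_{bm}\ll\gamma_b(M_1/b)^{1/2}$. By (A2), $y_b$ is negligible unless $M_1/b\leqslant\max\{T^{1/2},M_1^{5/8}\}\leqslant T^{5/6}$. For $B$ in this range, Lemma \ref{lem:mean} with $Q=1$ gives
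\[
\int_{t\asymp T}\Big|\zeta(\tfrac12+iv+2it)\sum_{b\sim B}y_bb^{-2it}\Big|^2\nd t\ll T^\eps(T+B\sqrt T)\frac{M_1}B\ll T^{11/6+\eps}.
\]
The same holds for $\beta$. Now use \eqref{eq:PD}, Cauchy, and $1/\zeta(1+2it)\ll T^\eps$.
\end{proof}

It therefore suffices to prove
\begin{equation}\label{eq:goal}
\langle Z\rangle_h=I_h\,\BE[Z]+O(T^{2-\eta+\eps}).
\end{equation}
We do so in \S\ref{sec:short} when $M_1N_1,M_2N_2\leqslant T^{2-\eta}$, and in \S\ref{sec:long} otherwise.

\section{The Twisted Moment in the Short Range}\label{sec:short}

\subsection{Application of the Kuznetsov Formula}
Write $\rho=a/b$ in lowest terms and $u_i=u_{N_i}$. By the Hecke relation,
\[
Z=\sum_g\sum_{m_1,m_2,n_1,n_2}\alpha_{gm_1}\beta_{gm_2}u_1(n_1)u_2(n_2)\lambda(m_1m_2)\lambda(n_1n_2)y^{-2it},
\]
where $y=\rho(m_1n_1/m_2n_2)^{1/2}$. Apply Lemma \ref{lem:Kuz}. On the diagonal $m_1m_2=n_1n_2$ we have $y=\rho m_1/n_2=\rho n_1/m_2$. So either $y=1$, or $|\log y|\gg1/\min\{n_1,n_2\}\gg T^{-1/2-\eps}$ and $\breve h(-\log y)$ is negligible. The diagonal thus gives $I_h\BE[Z]$.

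For each $g$ put
\[
M_i'=M_i/g,\qquad Y_i=M_i'N_i,\qquad Y=\max\{Y_1,Y_2\}.
\]
By Lemma \ref{lem:Bessel} we may restrict to $c\leqslant C$, where $C$ is a large constant times $Y/T$. Thus $C\ll T^{1-\eta}$, and we may assume $Y\gg T$. Extend $u_i$ by $u_i(-x)=(-1)^\delta u_i(x)$. Put $c'=abc$, and define a function and a kernel on $(\BZ/c'\BZ)^2$ by
\begin{gather*}
A(x,y)=\sum_{m\equiv x,\ n\equiv y\md{c'}}\alpha_{gm}u_1(n)e(mn\xi),\qquad\xi=\rho(e^r-1)/c,\\
\mathcal K_c(m_1,n_1;m_2,n_2)=S(m_1m_2,n_1n_2;c)\,e\Big(\frac{\rho m_1n_1+m_2n_2/\rho}c\Big).
\end{gather*}
Define $B$ like $A$, using $\beta$, $u_2$ and $(e^{-r}-1)/\rho c$. Let $\mathcal K_c(A,B)$ be the bilinear form with this kernel. Splitting the cosines, we find that the off-diagonal part is $\frac12\sum_g\mathcal O_g(A,B)$, where
\[
\mathcal O_g(A,B)=\sum_{c\leqslant C}\frac1c\int\breve h(r)\mathcal K_c(A,B)\nd r.
\]
The zero frequency of $A$ is
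\[
A^0(x,y)=\frac1{c'}\sum_{m\equiv x\md{c'}}\alpha_{gm}\int u_1(w)e(mw\xi)\nd w.
\]
Put $A^\flat=A-A^0$, and likewise for $B$. Then
\begin{equation}\label{eq:split}
\mathcal O_g(A,B)=\mathcal O_g(A^\flat,B^\flat)+\mathcal O_g(A^0,B)+\mathcal O_g(A,B^0)-\mathcal O_g(A^0,B^0).
\end{equation}

\subsection{Estimation of the Non-zero Frequencies}
For $s$ prime to $c$, the matrix $(e(sxx'/c))$ indexed by $x,x'$ modulo $c'$ has norm $ab\sqrt c$. Opening the Kloosterman sum shows that $\mathcal K_c$ has norm $O(c^2)$. Moreover, $\mathcal K_c$ is invariant, in each pair of variables separately, under $(x,y)\mapsto(sx,\bar sy)$ for all units $s$ modulo $c'$. If $\Pi$ is the orthogonal projection onto the invariant functions, it follows that
\begin{equation}\label{eq:flatflat}
\mathcal O_g(A^\flat,B^\flat)\ll T^{1+\eps}(\mathcal N_g\mathcal N_g')^{1/2},\qquad\mathcal N_g=T\int_{|r|\leqslant T^{\eps-1}}\sum_{c\leqslant C}c'\|\Pi A^\flat\|^2\nd r,
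\end{equation}
with $\mathcal N_g'$ defined by $B^\flat$.

The invariant functions have an orthogonal basis indexed by divisors $d,d'$ of $c'$ and primitive characters $\chi$ modulo $q$, where $qd\mid c'$ and $qd'\mid c'$. The basis element equals $\chi(xy)$ at $(dx,d'y)$ when $(x,c'/d)=(y,c'/d')=1$, and vanishes elsewhere. Its squared norm is $\varphi(c'/d)\varphi(c'/d')$. Removing the coprimality conditions by M\"obius inversion only multiplies $d,d'$ by factors prime to $q$. Hence
\[
c'\|\Pi A^\flat\|^2\ll T^\eps\sum_{qd\mid c',\ qd'\mid c'}\frac{dd'}{c'}\sumx_{\chi\md q}\Big|\sum_{x\md{c'/d}}\ \sum_{y\md{c'/d'}}A^\flat(dx,d'y)\chi(xy)\Big|^2.
\]
The inner double sum equals
\[
\sum_m\alpha_{gdm}\chi(m)\Big(\sum_nu_1(d'n)\chi(n)e(dd'mn\xi)-\delta(q,1)\int u_1(d'w)e(dd'mw\xi)\nd w\Big).
\]
We treat positive $n,w$; the negative ones are the same. For $c\sim C_1$, change variables from $r$ to $\xi$ and apply Lemma \ref{lem:FM} with $\Xi\asymp T^{\eps-1}/C_1$, so that $U\ll T^\eps C/C_1$. The resulting Mellin transform factors, and the factor belonging to $u_1$ is
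\begin{multline*}
\sum_{n\geqslant1}u_1(d'n)\chi(n)n^{-it}-\delta(q,1)\int_0^\infty u_1(d'w)w^{-it}\nd w\\
=\frac1{2\pi\sqrt{d'}}\int\tilde\psi(iv)(N_1/d')^{iv}L(\tfrac12+it+iv,\chi)\nd v.
\end{multline*}
The sum of $dd'/c'$ over the permitted $c\sim C_1$ is $O((d,d')/q)$, and $\sum_{d'\ll C}(d,d')/d'\ll T^\eps$. Therefore
\[
\mathcal N_g\ll T^\eps\sum_d\sup\frac1{QU}\sum_{q\sim Q}\ \sumx_{\chi\md q}\int_{-U}^U\Big|L(\tfrac12+it+iv,\chi)\sum_m\frac{\alpha_{gdm}\chi(m)}{m^{it}}\Big|^2\nd t,
\]
where the supremum is over $|v|\leqslant T^\eps$ and $Q,U\geqslant1$ with $R=QU\leqslant CT^\eps$. By Lemma \ref{lem:mean}, the expression under the supremum is
\[
\ll T^\eps\gamma_{gd}^2\min\Big\{R+\frac{M_1}{gdR^{1/2}},\ R^{4/3}+\frac{M_1}{gdR^{2/3}}\Big\}.
\]
If $R\geqslant T^{2/3}$, the first entry is $O(T^{1-\eta+\eps})$. If $R<T^{2/3}$, we use the second. It is $O(T^{8/9})$ when $M_1\leqslant T^{1/2}$. When $M_1>T^{1/2}$, Lemma \ref{lem:minor} lets us assume $gdR\geqslant M_1^{3/8}T^{-\eps}$, and the entry is $O(T^{8/9}+M_1^{3/4}T^\eps)=O(T^{1-\eta})$.

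Thus $\sum_g\mathcal N_g\ll T^{1-\eta+\eps}$, and the same holds for $\mathcal N_g'$. By \eqref{eq:flatflat} and Cauchy,
\begin{equation}\label{eq:nonzero}
\sum_g\mathcal O_g(A^\flat,B^\flat)\ll T^{2-\eta+\eps}.
\end{equation}

\subsection{Estimation of the Zero Frequencies}

\begin{lem}\label{lem:zero}
Each of the last three terms in \eqref{eq:split} is $O(T^{2-\eta+\eps}\gamma_g\gamma_g')$.
\end{lem}

\begin{proof}
Put $\sm=\rho m_1$ and $\sn=m_2/\rho$. We have
\begin{equation}\label{eq:O0}
\mathcal O_g(A^0,B)=\sum_{m_1,m_2,n_2}\alpha_{gm_1}\beta_{gm_2}u_2(n_2)\int u_1(w)\sum_{c\leqslant C}\frac{\kappa(c)}c\,\mathcal I\Big(\frac{\sm w}c,\frac{\sn n_2}c\Big)\nd w,
\end{equation}
where $\kappa(c)$ is the mean of $\mathcal K_c$ over $n_1$ modulo $c'$. It vanishes unless $\sm\in\BZ$, in which case $a\mid\sm$ and
\[
\kappa(c)=\sumx_{\substack{s\md c\\c\mid s\sm+n_2}}e\Big(\sn\frac{s\sm+n_2}c\Big)=\sum_{d\mid(c,n_2)}\mu(d)\sum_{\substack{j\md\sm\\jc/d\equiv n_2/d\md\sm}}e(\sn j).
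\]
For the second equality, remove the condition $(s,c)=1$ and put $j=(s\sm+n_2)/c$. Note that $e(\sn j)$ depends on $j$ and on $m_2$ only modulo $a$.

Let $\kappa_0$ be the mean of the periodic function $\kappa(c)$. It is even in $n_2$, as one sees on replacing $c/d$ by $-c/d$. We claim that
\begin{equation}\label{eq:kappa}
\sum_{c\leqslant x}\kappa(c)=\kappa_0x+O\big(T^\eps(m_1,n_2)\big)\qquad(x>0).
\end{equation}
Fix $d\mid n_2$ and $j_0$ modulo $a$, and put $n=n_2/d$ and $k=(c/d,\sm/a)$. The number of solutions $j\equiv j_0\md a$ is $k$ if $ak\mid n-j_0c/d$, and is $0$ otherwise. So we may assume $k\mid(m_1,n_2)$. For given $k$, the conditions on $c=dkc_1$ are $(c_1,\sm/ak)=1$ and $j_0c_1\equiv n/k\md a$. Their counting function is linear up to $O(T^\eps)$, which proves \eqref{eq:kappa}. In particular $\kappa_0,\kappa(c)\ll T^\eps(m_1,n_2)$.

Let $\sd=\sn n_2-\sm w$. By \eqref{eq:kappa} and partial summation,
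\begin{equation}\label{eq:Theta}
\sum_c\frac{\kappa(c)}cF\Big(\frac\sd c\Big)=\kappa_0\mathbf 1_{\sd>0}\int\frac{F(x)}x\nd x+\Theta(\sd),\qquad\Theta(\sd)\ll\frac{T^{2+\eps}(m_1,n_2)}{T+|\sd|}.
\end{equation}
The error in Lemma \ref{lem:Bessel}, summed over $c\asymp\sd/T$, is at most $YT^{\eps-2}\leqslant T^{\eps-\eta}$ times this bound for $\Theta$. The first term of \eqref{eq:Theta} contributes nothing to \eqref{eq:O0}. Indeed, the symmetry $(w,n_2)\mapsto(-w,-n_2)$ replaces $\mathbf 1_{\sd>0}$ by $1/2$, and $\int u_1=0$ because $\tilde\psi(1/2)=0$.

Put $\Lambda=Y/\sqrt{Y_1Y_2}\geqslant1$. We now show that
\begin{equation}\label{eq:three}
\mathcal O_g(A^0,B)\ll T^{2+\eps}\gamma_g\gamma_g'\min\big\{\Lambda^{-1},\ \Lambda(M_2')^{-\theta}+T^{-\eta},\ C^3(M_1')^{-\theta}\big\}.
\end{equation}
The first bound follows by trivial summation over $m_1,m_2$, since
\[
\int\frac{|u_1(w)|}{T+|\sd|}\nd w\ll\frac{T^\eps\sqrt{N_1}}Y,\qquad\sum_{n_2}|u_2(n_2)|(m_1,n_2)\ll T^\eps\sqrt{N_2}.
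\]
For the second, fix $m_1$, $n_2$ and the class of $m_2$ modulo $a$. This fixes the function $\Theta$. We have
\[
\int u_1(w)\Theta(\sd)\nd w=\int u_1(w+\sn n_2/\sm)\Theta(-\sm w)\nd w,
\]
so applying $m_2\,\partial/\partial m_2$ costs a factor $Y_2/Y_1\leqslant\Lambda^2$. Partial summation in $m_2$ and (A1) give the second bound.

For the third, return to \eqref{eq:O0} and fix $c,r,w,m_2,n_2$. As a function of $m_1$, $\kappa(c)$ has period $c'$ and is bounded by $c$, while $e(m_1w\xi)$ has variation $O(T^\eps C/c)$. By (A1), the $m_1$-sum is $O(T^\eps cC\gamma_g(M_1')^{1/2-\theta})$. Estimate the rest trivially, using $\sqrt{Y_1Y_2}\ll CT$.

Recall that $\eta<\theta^3$. If $\Lambda\geqslant T^{\theta^3}$, the first bound in \eqref{eq:three} suffices. If $\Lambda<T^{\theta^3}$ and $M_2'\geqslant T^{2\theta^2}$, the second does. In the remaining case
\[
C\ll\frac{\Lambda^2M_2'N_2}T\ll T^{3\theta^2},\qquad M_1'=\frac{Y^2}{\Lambda^2M_2'N_1N_2}\gg T^{1/2},
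\]
and the third suffices.

The term $\mathcal O_g(A,B^0)$ is symmetric to the one just treated. In $\mathcal O_g(A^0,B^0)$, the $n_2$-sum becomes an integral, and $\kappa(c)$ becomes $\varphi(c)/c$ if $\sm,\sn\in\BZ$ and $0$ otherwise. Then \eqref{eq:kappa} holds for $x\leqslant T$ with error $O(T^\eps)$, and the same proof applies.
\end{proof}

\subsection{Conclusion}
Since $\sum_g\gamma_g\gamma_g'\ll T^\eps$, formula \eqref{eq:goal} in the short range follows from \eqref{eq:split}, \eqref{eq:nonzero} and Lemma \ref{lem:zero}.

\section{The Twisted Moment in the Long Range}\label{sec:long}

After complex conjugation if necessary, we may assume $M_1N_1>T^{2-\eta}$. Then $M=M_1\geqslant T^{1-2\eta}$ and $M_2N_2\ll M_1M_2T^{\eta-1+\eps}\leqslant T^{5/3}$. In particular $\rho^2m_1n_1\neq m_2n_2$ throughout, so $\BE[Z]=0$.

\subsection{Application of the Functional Equation}
Write $\rho=a/b$ with $a\geqslant2$, not necessarily in lowest terms. Insert \eqref{eq:PD}, and apply \eqref{eq:dual} to $D(N_1/d)$. We may fix $d$ and $v$ at the cost of $T^\eps$, and absorb $G(iv+2it)/G(2it)$ into $h$. Use \eqref{eq:Hecke} to multiply out $b^{2it}$, $\overline{M(\beta)}$, $\overline{D(N_2/d)}$ and the $l$-sum. We are left with
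\[
\mathcal S=\Big\langle G(2it)a^{-2it}M(\alpha)\sum_{k,n}b_{k,n}k^{2it}\overline{X(n)}\Big\rangle_h.
\]
The divisor bound gives $\sum|b_{k,n}|^2\ll T^\eps$, and the coefficients are supported on
\begin{equation}\label{eq:length}
k^2n\ll\frac{T^{1+\eps}M_2N_2}{N_1}\ll\frac{M_1^2M_2}{T^{2-2\eta-\eps}}\leqslant T^{2-7\eta+\eps}.
\end{equation}
Hence $k^2n\leqslant N=T^{2-4\eta}$.

\subsection{Application of the Kuznetsov Formula}
We have
\[
G(s)=2\int_0^\infty\cos(2\pi z-\pi\delta/2)z^{-1/2-s}\nd z\qquad(\RE s=0).
\]
For $s=2it$ the only stationary point is $z=t/\pi$. So, for a suitable fixed $w\in C_c^\infty(0,\infty)$ and $t$ in the support of $h$,
\[
G(2it)=i^{-\delta}\int w(z/T)e(z)z^{-1/2-2it}\nd z
\]
up to a negligible error. Apply Lemma \ref{lem:Kuz} with $y=(az/k)\sqrt{m/n}$. The diagonal is negligible, because $k\leqslant T^{1-2\eta}$ and $z\asymp T$. In the other terms replace $z$ by $ze^{-r}$. Up to a negligible error,
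\[
\mathcal S=\sum_\pm(\pm1)^\delta\sum_{k,n,m,c}b_{k,n}\alpha_m\frac{S(m,\pm n;c)}c\int\Omega(z)e(z)\cos\Big(\frac{2\pi}{kc}\Big(amz\pm\frac{k^2n}{az}\Big)\Big)\nd z,
\]
where
\[
\Omega(z)=\frac{i^{-\delta}}{\sqrt z}\int\breve h(r)w(ze^{-r}/T)e\big(z(e^{-r}-1)\big)e^{-r/2}\nd r.
\]
The function $T^{-1/2}\Omega$ is flat and supported on $z\asymp T$.

\subsection{Estimation of the Off-diagonal Sums}
Split the cosine. As $k^2n=o(z^2)$, the two phases have derivatives
\[
\frac{kc+am+o(1)}{kc}\qquad\text{and}\qquad\frac{kc-am+o(1)}{kc},
\]
and their $j$-th derivatives are $O(T^{1-j}/kc)$ for $j\geqslant2$. By partial integration only the second phase matters, and only when $|kc-am|\leqslant MT^{\eps-1}$. Together with $1/c$, it contributes the factor
\[
\frac kM\cdot\frac M{kc}\,e\Big(\frac{z(kc-am)}{kc}\Big)e\Big(\mp\frac{k^2n}{az\cdot kc}\Big).
\]
The last argument is $O(N/MT)=O(T^{-2\eta})$, so a finite Taylor expansion separates $k^2n$ from $kc$. For fixed $z$, what remains is $k/M$ times a weight $W(m,kc)$ as in Proposition \ref{prop:K}, with $H=\max\{1,MT^{\eps-1}\}$. (If $MT^{\eps-1}<1$, then $kc=am$ and the first exponential equals $1$.) The condition $H\leqslant M^{1/4}T^{-\eta}$ holds because $M\leqslant T^{\varDelta}$.

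By Cauchy in $k,n$ and Proposition \ref{prop:K},
\[
\mathcal S\ll T^{3/2+\eps}\Big(\frac{NH}M+H^{1/2}\Big(\frac{M^2}N+M^{5/8}\Big)\Big)^{1/2}.
\]
Here $NH/M\leqslant T^{1-2\eta+\eps}$, $H^{1/2}\leqslant T^{1/6-\eta}$, $M^2/N\leqslant T^{2/3}$ and $M^{5/8}\leqslant T^{5/6-\eta}$. Hence $\mathcal S\ll T^{2-\eta+\eps}$. This proves \eqref{eq:goal} in the long range, and completes the proof of Theorem \ref{thm:moment}.

\section{The Mollified Moments}

We use the mollifier method in its usual form for a unitary family (compare \cite{IS}). As in \cite{KM}, the harmonic weight is removed by approximating $L(1,\mathrm{Sym}^2f)$ by a short sum.

\subsection{Setup}
Fix the following data:
\begin{itemize}
\item $h_0\in C_c^\infty(0,1)$ with $0\leqslant h_0\leqslant1$, and $h(t)=h_0(t/T)$;
\item a non-negative polynomial $W_f$ in finitely many of the $\lambda_f(p)^2$;
\item a number $z$ exceeding these primes, and $P=\prod_{p\leqslant z}p$;
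\item a real $\Psi\in C_c^\infty(-1,\varDelta)$ with $\Psi(0)=1$.
\end{itemize}
Split $\mu(m)\Psi(\log m/\log T)/\sqrt m$ by a smooth dyadic partition, and apply Lemma \ref{lem:Mobius} to each piece. Let $x^0$ be the original sequence and $x'$ the sum of the corrections, both restricted to $(m,P)=1$. Put $x=x^0-x'$. Then $x_1=1$ and $\|x'\|\ll T^{-\theta/2}$. The mollifier is
\[
\mathcal M_f=E_fM_f(x),\qquad E_f=\prod_{p\leqslant z}\big(1-\lambda_f(p)p^{-s_f}+p^{-2s_f}\big).
\]
We have $\overline{X(p)}=p^{2it}X(p)$ and $\lambda(p)^2=p^{2it}X(p)^2$. By \eqref{eq:Hecke}, each of $W$, $WE$ and $W|E|^2$ is therefore a fixed linear combination of terms $\rho^{-2it}X(l)$, with $\rho$ rational and $l\mid P^\infty$. Since $X(l)X(m)=X(lm)$ for $(m,P)=1$, Lemma \ref{lem:Mobius} makes Theorem \ref{thm:moment} applicable to all the sums below. The simplest case, with all four lengths equal to $1$, gives
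\begin{equation}\label{eq:M0}
\sum_{f\in\SB_\delta}\omega_fh(t_f)W_f=I_h\BE[W]+o(T^2).
\end{equation}

\subsection{The Mollified First Moment}

\begin{lem}\label{lem:M1}
We have
\[
\sum_{f\in\SB_\delta}\omega_fh(t_f)W_f\mathcal M_fL(s_f,f)=I_h\BE[W]+o(T^2).
\]
\end{lem}

\begin{proof}
By \eqref{eq:AFE1} and Theorem \ref{thm:moment}, the main term is
\[
I_h\sum_nn^{-1/2}\,\BE[WEM(x)X(n)],
\]
in which only bounded $n$ contribute. The factor $E$ cancels the Euler factors at $p\leqslant z$. For $mn$ prime to $P$, the expectation $\BE[WX(m)X(n)]=\BE[W]\BE[X(m)X(n)]$ vanishes unless $m=n=1$. Finally, $x_1=1$.
\end{proof}

\subsection{The Mollified Second Moment}

\begin{lem}\label{lem:M2}
With $c_z=\prod_{p>z}(1+1/(p^2-p))$, we have
\[
\sum_{f\in\SB_\delta}\omega_fh(t_f)W_f|\mathcal M_fL(s_f,f)|^2=c_zI_h\BE[W]\Big(1+\int_0^\infty\Psi'(u)^2\nd u\Big)+o(T^2).
\]
\end{lem}

\begin{proof}
Insert \eqref{eq:AFE2} and apply Theorem \ref{thm:moment} with the weights $h(t)V(N_1N_2,t)$. Reassembling the main terms as in \eqref{eq:AFE3}, we obtain $\pi^{-2}\int h(t)tJ(t)\nd t+o(T^2)$, where
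\[
J(t)=\frac1{\pi i}\int_{(2)}G_2(v,t)e^{v^2}\tilde\psi(v)^2\,\BE\big[W|\mathcal M|^2\mathcal L(v)\big]\frac{\nd v}v.
\]
Let $\zeta_z$ be $\zeta$ without its Euler factors at $p\leqslant z$, and let $\mathcal L_p$ be the Euler factor of $\mathcal L$ at $p$. By independence and \eqref{eq:LL},
\[
\BE\big[W|\mathcal M|^2\mathcal L(v)\big]=\mathcal E(v)\zeta_z(1+2v)\sum_g\Big(\sum_m\frac{x_{gm}}{m^{1/2+v}}\Big)^2.
\]
Here $\mathcal E(v)=\BE[W|E|^2\prod_{p\leqslant z}\mathcal L_p(v)]$ is holomorphic and bounded for $\RE v\geqslant-1/4$, and $\mathcal E(0)=\BE[W]$. On the line $\RE v=\eps$, Cauchy and the divisor bound show that replacing $x$ by $x^0$ changes $J(t)$ by $O(T^{\eps-\theta/2})$.

We now use the Fourier method for Selberg sieve weights (see \cite{Poly}). Write $\Psi(u)=\int\phi(\xi)e^{-(1+i\xi)u}\nd\xi$ with $\phi$ a Schwartz function, and put $w_j=(1+i\xi_j)/\log T$. The sum over $g$ becomes the integral against $\phi(\xi_1)\phi(\xi_2)$ of
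\begin{multline*}
\prod_{p>z}\big((1-p^{-1-v-w_1})(1-p^{-1-v-w_2})+p^{-1-w_1-w_2}\big)\\
=\frac{\zeta_z(1+w_1+w_2)\,\mathcal A(v,w_1,w_2)}{\zeta_z(1+v+w_1)\zeta_z(1+v+w_2)}.
\end{multline*}
The function $\mathcal A$ is holomorphic and bounded when its arguments have real parts at least $-1/10$, and $\mathcal A(0,0,0)=c_z$.

Move the contour to $\RE v=-1/20$. By \eqref{eq:QRH}, the only pole crossed is $v=0$, and the new integral is $O(T^{\eps-1/20})$. Since $\partial_vG_2(0,t)=\log T+O(1)$, the pole contributes
\[
c_z\BE[W]\mathop{\mathrm{Res}}_{v=0}\frac{T^v(v+w_1)(v+w_2)}{v^2(w_1+w_2)}=c_z\BE[W]\Big(1+\frac{(1+i\xi_1)(1+i\xi_2)}{2+i\xi_1+i\xi_2}\Big),
\]
with an error $(2+|\xi_1|+|\xi_2|)^{O(1)}/\log T$. Integrated against $\phi(\xi_1)\phi(\xi_2)$, the last bracket gives $\Psi(0)^2+\int_0^\infty\Psi'(u)^2\nd u$.
\end{proof}

\subsection{Conclusion}
The infimum of $\int_0^\infty\Psi'(u)^2\nd u$ is $1/\varDelta$. Apply Cauchy to Lemmas \ref{lem:M1} and \ref{lem:M2}, and use \eqref{eq:M0}. After letting $T\to\infty$, optimize $\Psi$ and let $z\to\infty$ and $\eta\to0$. Since $(1+3/4)^{-1}=4/7$, we obtain, for all fixed $h_0$ and $W$,
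\begin{equation}\label{eq:weighted}
\sum_{\substack{f\in\SB_\delta\\L(s_f,f)\neq0}}\omega_fh(t_f)W_f\geqslant\frac47\sum_{f\in\SB_\delta}\omega_fh(t_f)W_f-o(T^2).
\end{equation}

\begin{lem}\label{lem:weight}
For every $\eps_0>0$ there is a polynomial $W$ as above such that
\[
\sum_{t_f\leqslant T}|1-\omega_fW_f|\leqslant\eps_0T^2
\]
for all large $T$.
\end{lem}

\begin{proof}
For $t_f\leqslant T$, a contour shift and the convexity bound give
\[
\frac2{\omega_f}=L(1,\mathrm{Sym}^2f)=\sum_{k,l}\frac{\lambda_f(l^2)}{k^2l}\exp\Big(-\frac{k^2l}{T^{3/2}}\Big)+O(T^{\eps-1/4}).
\]
The spectral large sieve \cite[Theorem 2]{DI} states that
\[
\sum_{t_f\leqslant T}\omega_f\Big|\sum_{n\leqslant N}a_n\lambda_f(n)\Big|^2\ll(T^2+N^{1+\eps})\|a\|^2.
\]
In the $\omega_f$-weighted $\ell^2$-norm, the terms $l\sim L$ are therefore
\[
\ll(T+L^{1+\eps})L^{-1/2}\exp(-L/T^{3/2}).
\]
Put $W_f^0=\frac12\zeta(2)\sum_{l\leqslant L_0}\lambda_f(l^2)/l$. Summing dyadically over $L>L_0$ and using Cauchy, we get
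\[
\sum_{t_f\leqslant T}\omega_f|\omega_f^{-1}-W_f^0|\ll(L_0^{-1/2}+o(1))T^2.
\]
As $\omega_f>0$, the same holds for $\max\{W_f^0,0\}$. This is a continuous function of the bounded variables $\lambda_f(p)^2$ with $p\leqslant L_0$. Take $L_0$ large, approximate the square root of this function uniformly by a real polynomial, and let $W$ be the square of that polynomial.
\end{proof}

By Lemma \ref{lem:weight}, inequality \eqref{eq:weighted} remains true with $\omega_fW_f$ replaced by $1$. Finally, let $h_0$ increase to the indicator function of $(0,1)$, and use the Weyl law $\#\{f\in\SB_\delta:t_f\leqslant T\}=(1/24+o(1))T^2$. This gives $p_\delta\geqslant4/7$ and proves Theorem \ref{thm:main}.

\end{document}
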